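\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Search Contests Are Natural Oligopolies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the research tournament of Taylor (1995), $N$ identical players each take up to $k$ draws with recall, at cost $c$ per draw, and the best draw wins a prize $W$. The received theory holds that equilibrium is unique and symmetric, and that large fields discourage search. We show that the uniqueness claim is false and give a necessary and sufficient condition for uniqueness at every depth and cost. Beyond a second critical field size, the symmetric equilibrium is unstable under gradient adjustment. In a large field, every stable equilibrium has $W/(kc)$ active players, up to a logarithmic error, and exactly two when $kc\geq W$. The case for limiting entry then reverses. For every value distribution, entry improves the winning value in first-order stochastic dominance until the field fills, and afterward every equilibrium survives further entry.
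\end{abstract}

\noindent\textbf{Keywords:} Research tournaments, sequential search, asymmetric equilibria, stability, entry.

\noindent\textbf{JEL Codes:} C62, C72, D83, O31.

\section{Introduction}

A sponsor who offers a prize for the best prototype must decide how many firms may compete. More firms bring more attempts, but each firm's chance of winning shrinks, and a crowd of firms that give up early may deliver less than a few that persist. The standard model of this tradeoff is the research tournament of \citet{Taylor1995}. He concludes that the tournament has a unique equilibrium, and that free entry is not optimal because each firm's effort falls as the field grows. \citet{OE2026} correct the comparative static in small fields, but they adopt the uniqueness result and find that acceptance standards collapse in large fields.

These conclusions rest on all players behaving alike. We show that they need not, and that in large fields equal behavior is unstable. Search concentrates on a limited number of players, determined by the prize, the cost, and the deadline, and the others stay idle. In the phrase of \citet{ShakedSutton1983}, the contest is a natural oligopoly.

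The cause is the option to stop. A player who is still searching usually holds nothing likely to win, so her own past draws hardly reduce the value of her next one. Her rivals' draws do reduce it. Of two identical players in a crowded contest, the one who searches more faces the weaker opposition and so gains more from searching further. Small differences then grow. The deadline restrains them only when it forces players to submit inferior draws often enough.

Our first result settles uniqueness. Let $n^*$ be the smallest number of players whose symmetric equilibrium leaves an outsider no gain from taking a draw. The contest has a unique equilibrium, among all strategy profiles, if and only if $N\leq n^*$. The number $n^*$ is about $W/(kc)$, whereas the usual participation condition $Nc<W$ admits fields about $k$ times as large. We also show that the active players in any equilibrium use at most two strategies.

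Our second result concerns stability when each player adjusts her effort in the direction of higher payoff. There is an explicit $\hat n\geq n^*$ such that, apart from knife-edge costs, the symmetric equilibrium is stable if and only if $N\leq\hat n$. A stable equilibrium always exists, and none has more than $\hat n+1$ active players. Both $n^*$ and $\hat n$ equal $W/(kc)$ up to a logarithmic error. If the prize does not exceed the cost of one player's full search, the stable equilibria are exactly the duopolies.

Our third result concerns entry. Up to $n^*$, each additional player improves the winning value in first-order stochastic dominance, even where she lowers everyone's threshold. From $n^*$ on, every equilibrium persists with the newcomers idle. At a given prize, exclusion therefore cannot improve on the best stable outcome of an open contest.

\paragraph{Related literature.} The model and the optimality of a stationary threshold are due to \citet{Taylor1995}. The quantile formulation and the closed form of the symmetric equilibrium condition are due to \citet{OE2026}. Their Proposition~3, which invokes Taylor's Proposition~2, asserts uniqueness whenever $Nc<W$, and Theorem~\ref{thm:unique} corrects it. Their single-peakedness theorem concerns the symmetric equilibrium and is unaffected as a statement about it. They report a parallel continuous-time result by \citet{BUT2026}. They also note that asymmetric equilibria exist with unlimited draws, but set them aside because they rely on indifference over thresholds. We find asymmetric equilibria at every finite depth in which each player has a unique best response.

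Asymmetric equilibria among identical contestants are known in all-pay auctions \citep{BKV1996} and in Tullock contests with increasing returns \citep{PCV1992}, where the number of active players is also bounded. Here the technology is plain independent sampling at constant cost. When the sample size is chosen in advance, as in \citet{FullertonMcAfee1999}, such sampling gives a unique equilibrium. They and \citet{CheGale2003} find that two contestants are optimal, while \citet{TerwieschXu2008} and \citet{RyvkinDrugov2020} study entry in symmetric equilibria of noisy tournaments. \citet{Hefti2017} shows how asymmetric equilibria of differentiable symmetric games can be studied by comparing two players at a time. We use a comparison of that kind, and our main technical step is a global single-crossing property for it. The adjustment process is the standard one of \citet{Rosen1965} and \citet{Dixit1986}, with equal speeds.

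\paragraph{Roadmap.} Section~\ref{sec:model} reduces the contest to a game in efforts. Sections~\ref{sec:eq} and~\ref{sec:stab} treat equilibrium and stability, and Section~\ref{sec:planner} treats the choice of field size. Section~\ref{sec:conc} closes with open questions. All proofs are in the appendix.

\section{Model}\label{sec:model}

Each of $N\geq2$ risk-neutral players may take up to $k$ independent draws, $2\leq k<\infty$, from a continuous distribution $F$. A draw costs $c>0$. Draws and stopping decisions are private, and a player submits her best draw. The highest submission wins $W$, and a player who never draws gets zero. We write $\gamma=c/W$ and assume $N\gamma<1$. Strategies may be mixed and history-dependent, and we identify strategies that agree almost surely.

We measure a draw $x$ by its \emph{gap} $y=1-F(x)$. Gaps are uniform on $[0,1]$, and the smallest gap wins. Let
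\[
B(y)=(1-y)^k,\qquad b(y)=-B'(y),\qquad D(p)=\frac{1-B(p)}{p}=\sum_{j=0}^{k-1}(1-p)^j .
\]
A player with \emph{cutoff} $p$ draws until she finds a gap below $p$ or reaches the deadline. Her expected number of draws is $D(p)$, which falls strictly from $k$ to $1$.

We call the expected number of draws her \emph{effort}. An effort $d\in(1,k)$ stands for the cutoff $p(d)=D^{-1}(d)$. An effort $d\in[0,1]$ stands for taking a single draw with probability $d$, and then $p(d)=1$. A player is \emph{active} if $d>0$ and \emph{idle} otherwise. The probability that she fails to beat gap $y$ is
\[
H_d(y)=\max\{1-dy,\,B(y)\}=\begin{cases}1-dy & y\leq p(d),\\ B(y) & y>p(d).\end{cases}
\]
Given efforts $d_1,\dots,d_N$, write $p_i=p(d_i)$ and $\Phi_i=\prod_{j\neq i}H_{d_j}$. The \emph{marginal return} of player $i$ is the winning probability that one more draw adds when she holds her cutoff:
\begin{equation}\label{eq:m}
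m_i=\int_0^{p_i}\bigl[\Phi_i(y)-\Phi_i(p_i)\bigr]\,dy=-\int_0^{p_i}y\,\Phi_i'(y)\,dy .
\end{equation}

\begin{lemma}\label{lem:effort}
The Nash equilibria of the contest are exactly the effort profiles with $1<\max_i d_i<k$ in which $m_i=\gamma$ for every active player and $m_i\leq\gamma$ for every idle player.
\end{lemma}

At least two players are active in equilibrium, since $m_i=0$ when all rivals are idle.

\section{Equilibrium}\label{sec:eq}

\subsection{Symmetric Equilibrium and Deterrence}

Suppose $n\geq2$ players use cutoff $p$ and the rest are idle. Write $d=D(p)$ and $A=B(p)=1-dp$. The marginal returns of an active and of an idle player are
\begin{align}
g_n(p)&=\frac{\delta_n(A)}{nd},\qquad \delta_n(A)=1-nA^{n-1}+(n-1)A^n,\label{eq:g}\\
S_n(p)&=\int_0^1H_d(y)^n\,dy=\frac{1-A^{n+1}}{(n+1)d}+\frac{(1-p)^{kn+1}}{kn+1}.\label{eq:S}
\end{align}
The first is the equilibrium function of \citet{OE2026}. It rises strictly from $0$ to $1/n$, so for $n\leq N$ the equation $g_n(p)=\gamma$ has one solution. We call the resulting profile the \emph{$n$-oligopoly}. The $N$-oligopoly is the symmetric equilibrium. For $n<N$, the $n$-oligopoly is an equilibrium if and only if $S_n(p)\leq\gamma$.

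\begin{lemma}\label{lem:deter}
For each $n\geq2$ there is $p_n^*\in(0,1)$ such that $g_n(p)-S_n(p)$ has the sign of $p-p_n^*$. The numbers $\gamma_n^*=g_n(p_n^*)=S_n(p_n^*)$ are strictly decreasing in $n$ and satisfy $1/(kn+1)<\gamma_n^*<1/(n+1)$.
\end{lemma}

So the $n$-oligopoly deters outsiders exactly when $n\geq n^*$, where
\[
n^*=\min\{n\geq2:\ \gamma\geq\gamma_n^*\}.
\]
For example, let $N=3$, $k=2$, and $\gamma=8/27$. Two players redraw when their first draw is in the bottom third of $F$, so $p=2/3$. Then $g_2(p)=8/27$ and $S_2(p)=913/3645<8/27$. The third player strictly prefers not to search, although $Nc<W$.

\subsection{Uniqueness}

Deterrence produces a second equilibrium when $N>n^*$. The next theorem shows that no asymmetric equilibrium of any kind appears earlier.

\begin{theorem}\label{thm:unique}
Fix $k\geq2$, $N\geq2$, and $\gamma\in(0,1/N)$.
\begin{enumerate}
\item[(i)] The contest has a unique Nash equilibrium if and only if $N\leq n^*$. For $N\geq3$, this condition reads $c/W<\gamma_{N-1}^*$.
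\item[(ii)] The equilibria in which all active players exert the same effort are the $n$-oligopolies with $\min\{N,n^*\}\leq n\leq N$.
\item[(iii)] Every other equilibrium has exactly two positive effort levels and at least $n^*+1$ active players, and an additional player would strictly prefer to stay idle.
\end{enumerate}
\end{theorem}

In a two-level equilibrium we call the players with the higher effort \emph{leaders} and the other active players \emph{followers}. Such equilibria exist, so uniqueness also fails if the first draw is compulsory.

\begin{proposition}\label{prop:interior}
For every $k\geq2$ and $N\geq3$ there is $\gamma\in(0,1/N)$ at which the contest has a pure equilibrium with $N-1$ leaders and one follower, all with cutoffs in $(0,1)$. Each player's best response in it is unique.
\end{proposition}

\subsection{Weaker Rivals versus Diminishing Returns}

The proofs compare a player who exerts the highest effort $d\in(1,k)$ with a player who exerts $z<d$. Write $p=p(d)$ and $s=p(z)$. The remaining players enter through the product $R$ of their functions $H_x$. We call any finite product of functions $H_x$ with $x\leq d$ a \emph{background}. The two players' functions $H_z$ and $H_d$ differ by $(d-z)y$ on $[0,p]$, and $H_d=B$ on $[p,s]$. By~\eqref{eq:m}, their marginal returns therefore satisfy
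\begin{equation}\label{eq:pair}
m_{\mathrm{high}}-m_{\mathrm{low}}=(d-z)\,\Psi(R,z),
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi(R,z)=\underbrace{\int_0^p yR\,dy-p^2R(p)}_{K(R)}\;-\;\frac1{d-z}\int_p^s y\,\bigl(-(RB)'\bigr)\,dy .
\end{equation}
We suppress the dependence on $d$, and define $\Psi(R,d)$ as the limit as $z\uparrow d$.

The term $K(R)$ is the effect of facing the weaker of the two opponents. The second term is the effect of diminishing returns: the harder searcher is trying to improve on a better draw. With two players $R=1$ and $K(R)<0$, so she always has the lower marginal return. With a strong enough background the sign reverses, and the next lemma shows that it reverses only once.

\begin{lemma}[Single crossing]\label{lem:cross}
Let $R$ and $Q$ be backgrounds.
\begin{enumerate}
\item[(i)] If $\Psi(R,z)\geq0$ for some $z$, then $R(p)<1/4$. If $R(p)<1/4$, then $\Psi(R,z)$ is strictly decreasing in $z\in[0,d]$.
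\item[(ii)] If $z<d$, $x<x'\leq d$, and $\Psi(QH_x,z)\geq0$, then $\Psi(QH_{x'},z)>0$.
\end{enumerate}
\end{lemma}

Part~(ii) lets us replace every background player by a leader. The following bound then links asymmetry to deterrence.

\begin{lemma}\label{lem:bound}
Let $n\geq2$ and $0<z\leq d$. If $\Psi(H_d^{n-1},z)\geq0$, then a player with effort $z$ who faces $n$ rivals with effort $d$ has marginal return strictly above $\gamma_n^*$.
\end{lemma}

\section{Stability}\label{sec:stab}

\subsection{Setup}

On profiles with $1<\max_id_i<k$, player $i$ wins with probability $1+\int_0^1H_{d_i}\Phi_i'\,dy$. The derivative of this probability in $d_i$ is $m_i$. Gradient adjustment is therefore
\begin{equation}\label{eq:dyn}
\dot d_i=m_i-\gamma\quad\text{if }d_i>0,\qquad \dot d_i=\max\{m_i-\gamma,0\}\quad\text{if }d_i=0 .
\end{equation}
The process describes a fixed set of rivals who revise their search policies over successive contests. An equilibrium is \emph{stable} if paths that start near it stay near it and converge to it. The perturbations need not be the same for all players.

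By~\eqref{eq:pair}, a small difference within an $n$-oligopoly grows if $\Psi(H_d^{n-2},d)>0$. Define
\[
J_n(p)=\int_0^1t\Bigl(t+\frac{1-t}{A}\Bigr)^{n-1}dt,\qquad \beta(p)=\frac{b(p)}{D(p)-b(p)} .
\]

\begin{lemma}\label{lem:hat}
For each $n\geq3$, the equation $J_{n-1}(p)=1+(n-1)\beta(p)$ has a unique solution $\hat p_n\in(0,1)$, and $\Psi(H_d^{n-2},d)$ has the sign of $p-\hat p_n$. Both $\hat p_n$ and $\hat\gamma_n=g_n(\hat p_n)$ are strictly decreasing in $n$, and $\hat\gamma_n>\gamma_{n-1}^*$.
\end{lemma}

Set $\hat\gamma_2=1/2$ and
\[
\hat n=\max\{n\geq2:\ \gamma<\hat\gamma_n\}.
\]
The last inequality of the lemma gives $\hat n\geq n^*$. We call $\gamma$ \emph{noncritical} if it equals none of the numbers $\gamma_n^*$ and $\hat\gamma_n$. This excludes only two sequences that tend to zero.

\subsection{Stable Equilibria}

\begin{theorem}\label{thm:stable}
Let $\gamma\in(0,1/N)$ be noncritical.
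\begin{enumerate}
\item[(i)] An equilibrium $n$-oligopoly is stable if and only if $n\leq\hat n$. In particular, the symmetric equilibrium is stable if and only if $N\leq\hat n$, and the $\min\{N,n^*\}$-oligopoly is always a stable equilibrium.
\item[(ii)] Any other stable equilibrium has exactly one follower and at most $\hat n$ leaders.
\end{enumerate}
\end{theorem}

Hence every stable equilibrium has between $\min\{N,n^*\}$ and $\hat n+1$ active players. With three players and two draws, for instance, uniqueness ends at $\gamma_2^*\approx0.235$, and the symmetric equilibrium loses stability at $\hat\gamma_3\approx0.257$. The admissible range extends to $1/3$.

\subsection{Large Fields and Deep Search}

Let $r=W/(kc)$, the number of full-length searches that the prize can pay for.

\begin{theorem}\label{thm:size}
Let $k\geq2$ and $\gamma\in(0,1/N)$.
\begin{enumerate}
\item[(i)] $r-1/k<n^*\leq\hat n\leq r+2\ln\hat n+5$.
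\item[(ii)] If $kc\geq W$, the stable equilibria are exactly the $2$-oligopolies.
\end{enumerate}
\end{theorem}

By part~(i), at noncritical costs every stable equilibrium with $N\geq n^*$ has $r+O(\ln(2+r))$ active players, uniformly in $N$ and $k$. In the symmetric equilibrium, by contrast, the number of active players grows toward $kr$ while each one's effort shrinks to a single draw. For fixed $k$ and small $\gamma$, that equilibrium is stable for only about a fraction $1/k$ of the admissible field sizes.

\section{The Planner's Problem}\label{sec:planner}

Consider a planner who has posted the prize $W$, prefers higher winning values, and chooses how many players to admit.

\begin{theorem}\label{thm:entry}
Fix $F$, $k$, and $\gamma$, and let $2\leq N<N'<1/\gamma$.
\begin{enumerate}
\item[(i)] If $N<n^*$, the winning value in the $\min\{N',n^*\}$-oligopoly first-order stochastically dominates that in the unique equilibrium with $N$ players. Moreover, every equilibrium with $N'$ players has a strictly higher expected winning quantile than the equilibrium with $N$ players.
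\item[(ii)] If $N\geq n^*$, every equilibrium with $N$ players remains an equilibrium with $N'$ players, with the newcomers idle. If $\gamma$ is noncritical, stability is preserved as well.
\end{enumerate}
\end{theorem}

Thus, at noncritical costs, each stable outcome of a restricted contest is matched or dominated by a stable outcome of any larger contest, for all increasing objectives at once. The $\min\{N,n^*\}$-oligopoly gives a single stable selection along which entry never hurts.

When $kc\geq W$ no selection is needed, since every stable equilibrium yields the two-player outcome. As $k\to\infty$ its cutoff tends to $2c/W$. This is the equilibrium of the two-player field that \citet{OE2026} show to be optimal under unlimited search, and the planner obtains it without excluding anyone.

The theorem concerns the quality of the winner. A planner who charges entry fees, as in \citet{Taylor1995}, or who counts the players' costs, may still limit entry to raise revenue or avoid duplication. What fails is the argument that exclusion is needed to sustain the quality of search.

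\section{Conclusion}\label{sec:conc}

The research tournament has a unique equilibrium exactly as long as no smaller group of players can deter the rest. In larger fields, stable equilibria absorb competition through the number of players who search, and the collapse of standards along the symmetric equilibrium takes place on an unstable branch.

Our stability results are local, and we do not know whether adjustment converges from almost every starting point. We also have not determined whether an equilibrium with one follower can ever be stable. Unequal costs and search without recall are natural next cases.

\appendix
\begin{center}{\Large\bfseries Appendix}\end{center}

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:effort}]
Fix arbitrary strategies for a player's rivals, and let $\Phi(y)$ be the probability that none of them beats gap $y$. It is continuous. A rival who draws with positive probability submits a gap in any given interval with positive probability, because all her potential draws may fall there. So $\Phi$ is strictly decreasing, unless all rivals are idle and $\Phi\equiv1$.

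For a player holding gap $y$, one more draw raises the winning probability by
\[
\psi(y)=\int_0^y[\Phi(t)-\Phi(y)]\,dt .
\]
This function is continuous with $\psi(0)=0$, and it is either strictly increasing or identically zero. The first draw yields $\int_0^1\Phi\geq\psi(1)$. Continuing is strictly optimal when $\psi(y)>\gamma$. Stopping is strictly optimal when $\psi(y)<\gamma$, by backward induction, because the gap held can only fall.

If $\psi(1)>\gamma$, the unique best response is thus the cutoff $p\in(0,1)$ with $\psi(p)=\gamma$. Otherwise the player takes at most one draw, according to the sign of $\int_0^1\Phi-\gamma$. So every equilibrium is an effort profile.

Suppose all efforts are at most one. Then $\int\Phi_i\geq1/N>\gamma$, so all equal one. But then $\psi(1)=1/N>\gamma$, a contradiction. Hence some effort exceeds one. In any such profile, a player with $d_i>1$ best responds if and only if $m_i=\gamma$. A player with $d_i\leq1$ has $\Phi_i(1)=0$, so $m_i=\psi(1)=\int\Phi_i$. She best responds if and only if $m_i\leq\gamma$, with equality when $d_i>0$.
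\end{proof}

\section{Proofs for Section~\ref{sec:eq}}

We first collect some identities. With $d=D(p)$, $A=B(p)$, and $J_n$ as in Section~\ref{sec:stab}, substituting $y=pt$ gives $\int_0^pyH_d^{n-1}dy=p^2A^{n-1}J_n$. Hence
\begin{equation}\label{eq:KJ}
K_n\equiv K(H_d^{n-1})=p^2A^{n-1}(J_n-1),\qquad g_{n+1}=nd\,p^2A^{n-1}J_n .
\end{equation}
For $n\geq2$, $J_n$ rises strictly from $1/2$ to infinity as $p$ goes from $0$ to $1$. It is also increasing in $n$. Define
\[
T_n(s)=-\int_s^1y\,(B^n)'\,dy=sB(s)^n\bigl(1+\zeta_n(s)\bigr),\qquad \zeta_n(s)=\frac{1-s}{s(kn+1)} .
\]
Since $\ln(1/B(s))\leq ks/(1-s)$, for $s\in(0,1)$ we have
\begin{equation}\label{eq:zeta}
\zeta_n(s)<\frac1{n\ln(1/B(s))} .
\end{equation}
When $n$ players exert $d$ and one exerts $z\leq d$, formula~\eqref{eq:m} gives
\begin{equation}\label{eq:two}
m_{\mathrm{high}}=g_n(p)-zK_n,\qquad m_{\mathrm{low}}=S_n(p)-T_n(s).
\end{equation}
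At $z=d$ both equal $g_{n+1}(p)$. Therefore
\begin{equation}\label{eq:gS}
g_n-S_n=dK_n-T_n(p)=pA^{n-1}\bigl[(1-A)J_n-1-A\zeta_n(p)\bigr].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:deter}]
The bracket in~\eqref{eq:gS} rises strictly from $-\infty$ to $\infty$ in $p$, which gives $p_n^*$. It is also strictly increasing in $n$, so $p_{n+1}^*<p_n^*$. Since $S_n(p)$ is strictly increasing in $p$ and decreasing in $n$, we get $\gamma_{n+1}^*<\gamma_n^*$. The bounds follow from $B(y)\leq H_d(y)\leq1-y$, where both inequalities are strict on $(0,p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
On $[0,p]$ a background is a product of positive, nonincreasing linear functions, so it is convex, with $R(0)=1$. Bounding it by its chord gives
\begin{equation}\label{eq:quarter}
K(R)\leq p^2\,\frac{1-4R(p)}6 .
\end{equation}
Since $\Psi(R,z)<K(R)$, the first claim of~(i) follows. We use $\ln4>4/3$ repeatedly below.

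\emph{Step 1: monotonicity in $z$.} Let $R(p)<1/4$ and define
\[
w(y)=\frac{y\,(RB)'(y)}{D'(y)}>0,\qquad y\in(p,1).
\]
Substituting $x=D(y)$ shows that the subtracted term in~\eqref{eq:Psi} is the average over $x\in[z,d]$ of the function equal to $w(p(x))$ for $x>1$ and to zero for $x\leq1$. It suffices to show that $w$ is strictly decreasing. At a kink of $R$ it jumps down, because each $H_x$ is convex.

Between kinks, $R$ is a product of factors $1-x_ly$, where a factor $B$ counts as $k$ factors $1-y$. Put
\[
\xi_l=\frac{x_ly}{1-x_ly},\qquad X=\sum_l\xi_l,\qquad v=\frac{ky}{1-y}.
\]
Then $\sum_l\ln(1+\xi_l)=\ln(1/R(y))>4/3$. Each factor is at least $B(y)\geq e^{-v}$, so each $\ln(1+\xi_l)\leq v$. It follows that $X>4/3$ and $X-\max_l\xi_l>4/3-v$. Hence $X^2-\sum_l\xi_l^2\geq X(4/3-v)$.

Next, $(1-y)D''/|D'|$ is the mean of $j-1$ under the weights $j(1-y)^{j-1}$, $1\leq j\leq k-1$. It is at most its value at $y=0$, which is $2(k-2)/3$. Since $-(RB)'=RB\,(X+v)/y$, logarithmic differentiation gives
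\[
\frac{yw'}{w}\leq1-(X+v)+\frac{\sum_l\xi_l^2+v^2/k}{X+v}+\frac23\Bigl(1-\frac2k\Bigr)v .
\]
Multiplying by $-(X+v)$ and dropping nonnegative terms in $1/k$,
\begin{align*}
-(X+v)\frac{yw'}{w}&\geq X^2-\sum_l\xi_l^2+\frac43vX+\frac{v^2}3-X-v\\
&\geq\frac{X(1+v)}3+\frac{v^2}3-v\;\geq\;\frac{3v^2-5v+4}9\;>\;0 .
\end{align*}
This proves~(i).

\emph{Step 2: an integral inequality.} We claim that if $z<d$ and $\Psi(R,z)\geq0$, then
\begin{equation}\label{eq:star}
\frac1{d-z}\int_p^syRB\,dy<\int_0^py(p-y)R\,dy .
\end{equation}
Let $\tau=R(p)<1/4$ and $\ell=\ln(1/\tau)>4/3$. In the notation of Step~1, $-yR'/R=X\geq\ln(1/R)$. So $\ln(1/R(y))/y$ is nondecreasing, and $-R'/R\geq\ell/p$ on $(p,1)$. Thus $RB\leq(p/\ell)(-(RB)')$ there, and the left side of~\eqref{eq:star} is at most $(p/\ell)K(R)$.

Let $I=\int_0^1t\,(R(pt)-\tau)\,dt$, so that $K(R)=p^2(I-\tau/2)$. By convexity, $R(pt)-\tau=(1-t)\phi(t)$ with $\phi$ nonincreasing and $0\leq\phi\leq1$. Hence $I\leq1/6$ and $\int_0^1t(1-t)(2t-1)\phi\,dt\leq0$. The latter inequality says that $\int_0^1t(1-t)(R(pt)-\tau)\,dt\geq I/2$, so the right side of~\eqref{eq:star} is at least $p^3I/2$.

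It remains to check that $(1-\ell/2)I<\tau/2$. This is immediate if $\ell\geq2$. Otherwise $(1-\ell/2)I<1/18<e^{-2}/2<\tau/2$.

\emph{Step 3: strengthening a background player.} The function
\[
f(x)=\frac{\Psi(QH_x,z)}{1-xp}
\]
is continuous on $[0,d]$. We show that on each of the two intervals below it has a positive derivative wherever $f\geq0$. This proves~(ii). Note that~\eqref{eq:Psi} is linear in $R$ and makes sense for any Lipschitz $R$.

Suppose $x\leq\max\{z,1\}$. Then $H_x=(1-xp)+x(p-y)$ on $[0,s]$, so
\begin{equation}\label{eq:affine}
\Psi(QH_x,z)=(1-xp)\,\Psi(Q,z)+x\Gamma,\qquad \Gamma=\Psi\bigl((p-y)Q,z\bigr),
\end{equation}
and $f'(x)=\Gamma/(1-xp)^2$. Since $((y-p)QB)'\leq QB$ for $y>p$,
\[
\Gamma\geq\int_0^py(p-y)Q\,dy-\frac1{d-z}\int_p^syQB\,dy .
\]
If $f(x)\geq0$ and $\Gamma\leq0$, then $\Psi(Q,z)\geq0$ by~\eqref{eq:affine}. Then~\eqref{eq:star} applied to $Q$ gives $\Gamma>0$, a contradiction. So $f(x)\geq0$ implies $\Gamma>0$.

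Suppose $x>\max\{z,1\}$, so that $q=p(x)<s$. Integration by parts writes the last integral in~\eqref{eq:Psi} as
\begin{equation}\label{eq:parts}
pR(p)B(p)+\int_p^sRB\,dy-sR(s)B(s).
\end{equation}
The derivative of $H_x(y)/(1-xp)$ in $x$ is $(p-y)/(1-xp)^2$ for $y<q$, and $pB(y)/(1-xp)^2$ for $y>q$. Hence
\begin{align*}
(1-xp)^2f'(x)={}&\int_0^py(p-y)Q\,dy\\
&+\frac1{d-z}\Bigl[\int_p^q(y-p)QB\,dy-p\int_q^sQB^2\,dy+spQ(s)B(s)^2\Bigr].
\end{align*}
With $R=QH_x$ we have $Q\geq R$ everywhere, and $pQB^2\leq yRB$ on $[q,s]$. So the expression is at least the right side of~\eqref{eq:star} minus its left side. It is therefore positive when $f(x)\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
By~\eqref{eq:two}, we must show that $S_n(p)-S_n(p_n^*)>T_n(s)$. Lemma~\ref{lem:cross}(i) gives $A^{n-1}<1/4$ and $g_n(p)-S_n(p)=d\,\Psi(H_d^{n-1},0)>0$, so $p>p_n^*$. If $z\leq1$, then $T_n(s)=0$ and we are done. Let $z>1$, and define
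\[
\eta(y)=\frac{|D'(y)|B(y)}{D(y)b(y)},\qquad E=\frac{n}{\eta(s)\,(1+\zeta_n(s))} .
\]
Here $k\eta(y)$ is the mean of $j$ under the weights $(1-y)^j$, $0\leq j\leq k-1$. So $\eta$ is decreasing and $\eta\leq1/2$.

\emph{Step 1: $g_n(p)-S_n(p)\geq(E-1)T_n(s)$.} The hypothesis gives $(d-z)K_n\geq T_n(p)-T_n(s)$. It also gives $K_n\geq w(s)$, where $w$ is the decreasing function in the preceding proof, for $R=H_d^{n-1}$. Direct substitution shows that $zw(s)=ET_n(s)$. By~\eqref{eq:gS},
\[
g_n(p)-S_n(p)\geq zK_n-T_n(s)\geq(E-1)T_n(s).
\]

\emph{Step 2: $g_n'<ES_n'$ on $[p_n^*,p]$.} In the next display, all quantities are evaluated at an arbitrary cutoff $u\in[p_n^*,p]$. Differentiating~\eqref{eq:g} and~\eqref{eq:S} and using~\eqref{eq:KJ},
\[
S_n'=|D'|\,nu^2B^{n-1}J_n=\frac{|D'|}{D}\,g_{n+1},\qquad g_n'=\frac{|D'|}{D}\,g_n+(n-1)B^{n-2}ub .
\]
Since $\delta_{n+1}(A)-\delta_n(A)=n(1-A)^2A^{n-1}\geq0$, we have $g_n/g_{n+1}\leq(n+1)/n$. Since $u\geq p_n^*$, \eqref{eq:gS} gives $J_n(u)\geq1/(uD(u))$. Therefore
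\[
\frac{g_n'(u)}{S_n'(u)}\leq\frac{n+1}n+\frac{n-1}{n\,\eta(u)}\leq\frac{3n-1}{2n\,\eta(s)} .
\]
On the other hand, \eqref{eq:zeta} and $B(s)^{n-1}<1/4$ give $\zeta_n(s)<3(n-1)/(4n)$. So
\[
E\,\eta(s)>\frac{4n^2}{7n-3}>\frac{3n-1}{2n}.
\]
The last inequality is $8n^3>21n^2-16n+3$. It reads $64>55$ at $n=2$, and follows from $8n^3\geq24n^2$ for $n\geq3$. This proves the step, and also shows that $E>1$.

\emph{Step 3.} Integrating Step~2 from $p_n^*$, where $g_n=S_n$, gives
\[
g_n(p)-S_n(p)<(E-1)\bigl[S_n(p)-S_n(p_n^*)\bigr].
\]
Together with Step~1, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Part~(ii) follows from Lemmas~\ref{lem:effort} and~\ref{lem:deter}. For part~(iii), take an equilibrium with $n$ active players whose efforts are not all equal, and let $d$ be the highest effort.

\emph{Step 1: two levels.} Suppose three players have efforts $d>z_2>z_3>0$, and let $Q$ be the background formed by the others. The first two have equal marginal returns, so $\Psi(QH_{z_3},z_2)=0$. Lemma~\ref{lem:cross}(ii) gives $\Psi(QH_{z_2},z_2)>0$, and Lemma~\ref{lem:cross}(i) then gives $\Psi(QH_{z_2},z_3)>0$. So the first and third players have different marginal returns, a contradiction.

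\emph{Step 2: the number of active players.} Let $z$ be the followers' effort, and let $R$ be the background for one leader and one follower. Then $\Psi(R,z)=0$, so $R(p)<1/4$ and $n\geq3$. Raise the efforts of the active background players to $d$, one at a time. Lemma~\ref{lem:cross}(ii) gives $\Psi(H_d^{n-2},z)\geq0$. A follower $j$ has $\Phi_j\geq H_d^{n-1}$ and $\Phi_j(s)=B(s)^{n-1}$. By Lemma~\ref{lem:bound},
\[
\gamma=m_j\geq\int_0^s\bigl[H_d^{n-1}-B(s)^{n-1}\bigr]dy>\gamma_{n-1}^* .
\]
Hence $n-1\geq n^*$.

\emph{Step 3: strict deterrence.} Since $R=RH_0$, Lemma~\ref{lem:cross} gives first $\Psi(RH_z,z)>0$ and then $\Psi(RH_z,0)>0$. By~\eqref{eq:pair}, an idle player's marginal return is strictly below a leader's, which is $\gamma$.

Finally, if $N\leq n^*$, parts (ii) and~(iii) leave only the symmetric equilibrium. If $N>n^*$, the $n^*$-oligopoly is a second one. This proves~(i).
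\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Using $p|D'(p)|=d-b(p)$ to take the limit in~\eqref{eq:Psi},
\begin{equation}\label{eq:diag}
\Psi(H_d^{n-1},d)=p^2A^{n-1}\bigl[J_n(p)-1-n\beta(p)\bigr].
\end{equation}
Take $n=N-1\geq2$. As $p\uparrow1$, $J_n\to\infty$ and $\beta\to0$. So we can fix $z>1$ such that the bracket is positive at $p(z)$.

The function $d\mapsto\Psi(H_d^{n-1},z)$ is continuous on $(z,k)$ and positive near $z$. It is negative near $k$, where $A^{n-1}>1/4$. At a zero, $n$ players with effort $d$ and one with effort $z$ have the same positive marginal return. Call it $\gamma$. By~\eqref{eq:two}, $\gamma\leq S_n(p)<1/N$, and Lemma~\ref{lem:effort} shows that the profile is an equilibrium. All efforts exceed one, so best responses are unique by the proof of that lemma.
\end{proof}

\section{Proofs for Section~\ref{sec:stab}}

\begin{proof}[Proof of Lemma~\ref{lem:hat}]
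We have
\begin{equation}\label{eq:beta}
\frac1{\beta(p)}=\frac1k\sum_{j=0}^{k-1}(1-p)^{-j}-1,
\end{equation}
so $\beta$ falls from infinity to zero. With~\eqref{eq:diag}, this gives the unique root and the sign.

For fixed $p$, $J_n$ is convex in $n$ and $J_0<1$. Hence
\[
\frac{J_n-1}{n}=\frac{J_n-J_0}{n}-\frac{1-J_0}{n}
\]
is strictly increasing in $n$, and $\hat p_{n+1}<\hat p_n$. At $\hat p_{n+1}$ we have $K_n>0$, so~\eqref{eq:two} with $z=d$ gives
\begin{equation}\label{eq:chain}
\hat\gamma_{n+1}<g_n(\hat p_{n+1})<\hat\gamma_n\qquad(n\geq2).
\end{equation}
Lemma~\ref{lem:bound} with $z=d=D(\hat p_{n+1})$ gives $\hat\gamma_{n+1}>\gamma_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Since $|D'|\geq1$, the first formula in~\eqref{eq:m} shows that marginal returns are Lipschitz in efforts. A Lipschitz vector field projected on a convex polyhedron has a unique solution from each initial point \citep{DupuisNagurney1993}, and~\eqref{eq:dyn} is of this form. By uniqueness and symmetry, equal efforts stay equal, so efforts never cross.

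\emph{Step 1: idle players can be removed.} Idle players have $m_i<\gamma$ in every equilibrium, by Theorem~\ref{thm:unique}(iii) and because $\gamma$ is noncritical. Near the equilibrium, their efforts fall at a rate bounded away from zero until they reach zero, and then stay there. Velocities are bounded. So a path that starts within $\varepsilon$ of the equilibrium has all these efforts equal to zero while still within $O(\varepsilon)$ of it. An equilibrium is therefore stable if and only if it is stable in the contest among its active players.

\emph{Step 2: oligopolies with $n>\hat n$.} Here $n\geq3$ and the common cutoff exceeds $\hat p_n$. Lower one effort slightly to $z$, leaving the others at a common level $d$. By~\eqref{eq:pair}, the difference $d-z$ grows at the proportional rate $\Psi(H_d^{n-2},z)$. By Lemma~\ref{lem:hat} and continuity, this rate is bounded below by a positive constant in a fixed neighborhood of the equilibrium. The path must leave that neighborhood.

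\emph{Step 3: oligopolies with $n\leq\hat n$.} At a nearby profile, let $d$ and $z$ be the highest and lowest efforts, and let $R$ be the background formed by the other $n-2$ players. At the equilibrium $d>b(p)$. So on $(p,s)$, each of the $n-1$ functions in the product $RB$ has slope at most $-b$ and value at least $B$. Hence $-(RB)'\geq(n-1)B^{n-2}b$ there.

It follows that the upper limit of $\Psi(R,z)$, as the profile approaches the equilibrium, is at most the equilibrium value of $\Psi(H_d^{n-2},d)$. That value is negative, by Lemma~\ref{lem:hat} if $n\geq3$ and by~\eqref{eq:quarter} if $n=2$. So $d-z$ decays exponentially near the equilibrium. Moreover,
\[
\dot d=g_n(p(d))-\gamma+O(d-z),
\]
and $g_n(p(d))$ has a strictly negative derivative in $d$. Paths that start close enough therefore stay close and converge. This proves~(i).

\emph{Step 4: two followers imply instability.} Take an equilibrium with at least two followers, with effort $z$, and lower one follower's effort slightly. Along the resulting path, let $z_3$ be her effort, $z_2\geq z_3$ that of another follower, and $d$ that of a leader. Let $Q$ be the background formed by the remaining players.

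At the equilibrium $\Psi(QH_z,z)=0$, so $(QH_{z_2})(p)<1/4$ nearby. By~\eqref{eq:affine}, $\Psi(QH_x,z_2)$ is affine in $x\leq z_2$, with slope $\kappa=\Gamma-p\Psi(Q,z_2)$. Comparing each follower with the leader and using Lemma~\ref{lem:cross}(i),
\begin{align*}
m_2-m_3&=(d-z_3)\Psi(QH_{z_2},z_3)-(d-z_2)\Psi(QH_{z_3},z_2)\\
&\geq(z_2-z_3)\bigl[\Psi(QH_{z_2},z_2)+(d-z_2)\kappa\bigr].
\end{align*}
The bracket is continuous in the profile, by~\eqref{eq:parts}. At the equilibrium its first term is zero and $\kappa=\Gamma/(1-zp)$, which is positive by Step~3 of the proof of Lemma~\ref{lem:cross}. So $z_2-z_3$ grows exponentially until the path leaves a fixed neighborhood.

\emph{Step 5: one follower.} With $n$ leaders and one follower, $n\geq2$ and $\Psi(H_d^{n-1},z)=0$. Then $K_n>0$, and Lemma~\ref{lem:cross}(i) gives $\Psi(H_d^{n-1},d)<0$, so $p<\hat p_{n+1}$. By~\eqref{eq:two} and~\eqref{eq:chain},
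\begin{equation}\label{eq:onefollower}
\gamma=g_n(p)-zK_n<g_n(\hat p_{n+1})<\hat\gamma_n .
\end{equation}
Hence $n\leq\hat n$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{Part (i).} The lower bound follows from $\gamma\geq\gamma_{n^*}^*>1/(kn^*+1)$. For the upper bound we may assume $n=\hat n\geq3$. Consider the $n$-oligopoly, and put $L=\ln(1/A)$ and $\Lambda=(n-2)L$. The inequality $t+(1-t)/A\geq A^{-(1-t)}$ gives
\[
J_{n-1}\geq\frac{e^\Lambda-1-\Lambda}{\Lambda^2}.
\]
By~\eqref{eq:beta}, $1/\beta\geq(k-1)L/(2k)\geq L/4$. Since $J_{n-1}<1+(n-1)\beta$, it follows that
\begin{equation}\label{eq:Lambda}
\frac{e^\Lambda-1-\Lambda-\Lambda^2}{\Lambda}<4(n-1)(n-2).
\end{equation}
The left side is increasing for $\Lambda\geq2$. At $\Lambda=4\ln n$, which is at most $3n/2$,
\[
e^\Lambda-1-\Lambda-\Lambda^2-4(n-1)(n-2)\Lambda\geq n^2(n-3)^2+\tfrac{27}4n(n-2)-1>0 .
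\]
So~\eqref{eq:Lambda} forces $\Lambda<4\ln n$, and hence $L<4\ln3<5$.

By the inequality of arithmetic and geometric means, $d\geq ke^{-L/2}\geq k(1-L/2)$. By~\eqref{eq:g}, $nd\gamma\leq1$. Therefore
\[
n\leq r+\frac{nL}2=r+\frac\Lambda2+L\leq r+2\ln n+5 .
\]

\emph{Part (ii).} We first show that $kg_2(\hat p_3)<1$. We have $g_2(p)=p(1-A)/2$ and $J_2=1/3+1/(6A)$. So at $p=\hat p_3$,
\[
\frac1\beta=\frac{12A}{1-4A}.
\]
Put $x=kp$ and suppose $x(1-A)\geq2$. If $A\geq1/9$, then $x\geq9/4$ and $A\leq e^{-x}<1/9$, which is impossible. So $A<1/9$ and $1/\beta<12/5$.

On the other hand, $x\geq2$ implies $-\ln(1-p)\geq2p/(2-p)\geq x/(k-1)$. Thus
\[
1+\frac1\beta=\frac{1-A}{x(1-p)^{k-1}}\geq\frac{2e^x}{x^2}\geq\frac{e^2}2>\frac72,
\]
a contradiction.

If $k\gamma\geq1$, we therefore have $\gamma>g_2(\hat p_3)>\hat\gamma_3>\gamma_2^*$. So $\gamma$ is noncritical and $n^*=\hat n=2$. By Theorem~\ref{thm:stable}, the $2$-oligopolies are stable, and any other stable equilibrium has two leaders and one follower. That would require $\gamma<g_2(\hat p_3)$, by~\eqref{eq:onefollower}.
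\end{proof}

\section{Proofs for Section~\ref{sec:planner}}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
\emph{Part (ii).} When $N\geq n^*$, Theorem~\ref{thm:unique} and Lemma~\ref{lem:deter} show that an outsider's marginal return is at most $\gamma$ in every equilibrium. So idle players can be added. For noncritical $\gamma$, Step~1 of the proof of Theorem~\ref{thm:stable} shows that they do not affect stability.

\emph{Part (i).} Fix $2\leq n<n^*$. Let $(d,p,A)$ describe the $n$-oligopoly and $(d',p',A')$ the $(n+1)$-oligopoly. The latter exists because $\gamma<\gamma_n^*<1/(n+1)$. For stochastic dominance it suffices to show that $H_{d'}^{n+1}\leq H_d^n$ for every such $n$. This is immediate if $d'\geq d$, so let $d'<d$.

\emph{Step 1: effort falls little.} We have $(1-A)J_n(p)\leq1+A$. This is clear if $J_n\leq1$. Otherwise $K_n>0$, so $A^{n-1}<1/4$ by~\eqref{eq:quarter} and $\zeta_n(p)<1$ by~\eqref{eq:zeta}. The bound then follows from~\eqref{eq:gS} and $p<p_n^*$.

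Since $A'<A$ and $\delta_{n+1}$ is decreasing, \eqref{eq:g} gives $d'\gamma\geq d\,g_{n+1}(p)$. Using $\gamma=g_n(p)=g_{n+1}(p)+dK_n$ and~\eqref{eq:KJ},
\[
\frac d{d'}\leq\frac{g_n(p)}{g_{n+1}(p)}=1+\frac{1-1/J_n}{n}\leq1+\frac{2A}{n(1+A)} .
\]

\emph{Step 2: comparison at the old cutoff.} Let $u=A^{1/(n+1)}$. For $1\leq j\leq n$ we have $u^{-j}+u^{-(n+1-j)}\leq1+1/A$. Hence
\[
\frac{1-A}{1-u^n}=1+\frac1{\sum_{j=1}^nu^{-j}}\geq1+\frac{2A}{n(1+A)}\geq\frac d{d'} .
\]
Since $dp=1-A$, this says that $1-d'p\leq u^n$. That is, $H_{d'}(p)^{n+1}\leq H_d(p)^n$.

\emph{Step 3: comparison elsewhere.} For $0<\lambda<1$, the ratio $\ln(1-\lambda t)/\ln(1-t)$ is decreasing on $(0,1)$. Indeed, both logarithms vanish at zero, and the ratio of their derivatives, $\lambda(1-t)/(1-\lambda t)$, is decreasing. As $1<d'<d$, the function $\ln H_{d'}/\ln H_d$ is therefore decreasing on $(0,p]$, increasing on $[p,p']$, and equal to one on $[p',1)$. Its minimum is at $p$, where it is at least $n/(n+1)$ by Step~2. Thus $H_{d'}^{n+1}\leq H_d^n$ everywhere, and the inequality is strict near $y=1$.

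\emph{Step 4: the expected quantile.} If $N'\leq n^*$, equilibrium is unique, and the last claim of~(i) follows from the dominance just shown. Let $N'>n^*$. In any equilibrium the expected winning gap is $\int_0^1\prod_iH_{d_i}\,dy$, which is also an outsider's marginal return. It is at most $\gamma$ in every equilibrium with $N'$ players, by the proof of~(ii). It exceeds $\gamma$ in the equilibrium with $N<n^*$ players, by Lemma~\ref{lem:deter}.
\end{proof}

\end{document}
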